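\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{paralist}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\vr}{\varrho}
\newcommand{\pl}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\dH}{\dot H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of the small-data $L^2$ theory]{A short proof of the small-data $L^2$ theory for the intermediate NLS and the Calogero--Moser derivative NLS}
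\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadama recently proved small-data well-posedness in $L^2(\R)$ for a class of equations containing the intermediate NLS and the Calogero--Moser derivative NLS, together with scattering when the local cubic term is absent. We give a short, self-contained proof of both theorems. The central difficulty is the second term of a Dyson series with a potential in $L^2_t\dH^{-1/2}_x$, which was originally estimated through a singular integral. We observe that, when this term is tested against a third potential, one of the three times is a convex combination of the other two. An elementary bisection of the time interval then removes the time ordering. The same bisection sums the whole series, and both theorems follow from one contraction for the density $|u|^2$.
\end{abstract}

\maketitle
\tableofcontents

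\section{Introduction}

\subsection{Main results}
This paper concerns the Cauchy problem in $L^2(\R)$ for
\begin{equation}\label{eq:NLS}
i\pl_tu+\pl_x^2u=(p(D)|u|^2)u+q|u|^2u,\qquad u:\R\times\R\to\C.
\end{equation}
Here $q\in\C$, and the only hypothesis on the measurable symbol $p:\R\to\C$ is
\begin{equation}\label{eq:p}
\|p\|_{L^\infty_{-1}}:=\operatorname*{ess\,sup}_{k\ne0}\frac{|p(k)|}{|k|}<\infty.
\end{equation}
Two models motivate this class:
\begin{itemize}
\item the intermediate NLS (INLS), where $p(k)=\beta(k+k\coth(hk)-1/h)$ and $q=\gamma+\beta/h$, with $\beta,\gamma\in\R$ and $h>0$;
\item the Calogero--Moser derivative NLS (CM-DNLS), where $p(k)=\pm(|k|+k)$ and $q=0$.
\end{itemize}

The following two theorems are due to Hadama \cite[Theorems 1.1 and 1.3]{H}, and our purpose is to simplify their proof. Solutions are understood in the sense of that paper, which is recalled in Definition \ref{def:solution}. We write $X(I)$ for the space of continuous $u:I\to L^2(\R)$ with
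\[
\|u\|_{X(I)}:=\|u\|_{L^\infty_t(I;L^2_x)}+\|u\|_{L^4_t(I;L^\infty_x)}<\infty.
\]

\begin{theorem}[Small-data well-posedness]\label{th:WP}
Suppose that \eqref{eq:p} holds and $q\in\C$. There are $\ep_0,R>0$, depending only on $\|p\|_{L^\infty_{-1}}$ and $|q|$, with the following properties whenever $\|\phi\|_{L^2}\le\ep_0$ and $I=[-T,T]$, $0<T\le1$.
\begin{enumerate}[$(i)$]
\item (Existence and uniqueness) Equation \eqref{eq:NLS} has exactly one solution on $I$ with $u(0)=\phi$. It obeys $\|u\|_{X(I)}\le R$ and $\||u|^2\|_{L^2_t(I;\dH^{1/2}_x)}\le R$.
\item (Lipschitz dependence) The map $\phi\mapsto(u,|u|^2)$ is Lipschitz from the closed $\ep_0$-ball of $L^2(\R)$ into $X(I)\times L^2_t(I;\dH^{1/2}_x)$.
\item (Global existence) If $p$ and $q$ are real, then $u$ extends to a solution on $\R$, and $\|u(t)\|_{L^2}=\|\phi\|_{L^2}$ for every $t$.
\item (Improved uniqueness) If $p$ and $q$ are real, then every solution $u'$ with $u'(0)=\phi$, on any interval containing $0$, is a restriction of the solution in $(iii)$.
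\end{enumerate}
\end{theorem}

\begin{theorem}[Small-data scattering]\label{th:scattering}
Suppose that \eqref{eq:p} holds and $q=0$. There are $\ep_0,R>0$, depending only on $\|p\|_{L^\infty_{-1}}$, with the following properties whenever $\|\phi\|_{L^2}\le\ep_0$.
\begin{enumerate}[$(i)$]
\item (Existence and uniqueness) Equation \eqref{eq:NLS} has exactly one solution on $\R$ with $u(0)=\phi$. It obeys $\||u|^2\|_{L^2_t(\R;\dH^{1/2}_x)}\le R$.
\item (Scattering) The limits $\phi_\pm=\lim_{t\to\pm\infty}e^{-it\pl_x^2}u(t)$ exist in $L^2(\R)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{H}, the uniqueness in part $(i)$ of each theorem is stated among solutions satisfying the bounds by $R$, and $T$ is small. We need neither restriction.
\end{remark}

\subsection{Comparison with related works}

\subsubsection{The two models}
The INLS goes back to Pelinovsky \cite{P}. Local well-posedness in $H^s(\R)$ was proved by de Moura \cite{dM} for small data and $s\ge1$, and by de Moura and Pilod \cite{dMP} for $s>1/2$. Chapouto, Forlano, and Laurens \cite{CFL} reached all $s>0$ by a gauge transformation. Their result allows large data but excludes $s=0$.

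For the CM-DNLS, G\'erard and Lenzmann \cite{GL} developed the theory in Hardy--Sobolev spaces. Killip, Laurens, and Vi\c{s}an \cite{KLV} reached the critical Hardy space $L^2_+(\R)$ by means of integrability. Scattering was obtained for weighted data in \cite{KK}, and for data in the Hardy space in \cite{C,KLMV}. These results use the particular form of the equation. To our knowledge, \cite{H} contains the only earlier proof of Theorems \ref{th:WP} and \ref{th:scattering}.

\subsubsection{The original proof}
We keep the framework of \cite{H} and of its subcritical predecessor \cite{H0}. The nonlinearity is regarded as a rough potential, and the propagator is expanded in a Dyson series whose first term is Hilbert--Schmidt. We also keep the idea of passing from the second term to the higher ones by bisection \cite[Section 3.2]{H}. The proof becomes simpler in four places.
\begin{itemize}
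\item \emph{The second order term.} This is the main new point. In \cite[Section 3.1]{H}, the time ordering is written as a principal value integral. That integral is split into two regions, and the singular one is analyzed through a dilation group. We replace this argument by a remark on the slopes of a triangle (Lemma \ref{lem:ordered}). It gives the stronger Hilbert--Schmidt bound, using the bisection that the higher orders require anyway.
\item \emph{The propagator.} Our induction gains a factor $1/\sqrt{n!}$. The series therefore converges for potentials of any size, and small and large potentials need no separate constructions.
\item \emph{The perturbed estimates.} The bilinear estimate is read off from a single Dyson expansion, without integration by parts. All difference estimates follow at once from the Schwarz lemma.
\item \emph{The nonlinear problem.} In \cite{H}, Theorem \ref{th:WP} is proved by a coupled iteration for $(u,|u|^2)$. We put $q|u|^2$ into the potential and iterate on the density alone, as is done for subcritical symbols in \cite{H0}. No inhomogeneous Strichartz estimate is needed, and the same contraction proves Theorem \ref{th:scattering}.
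\end{itemize}
No result of \cite{H,H0} is assumed. The only dispersive estimate that we quote is the classical Strichartz inequality \cite[Theorem 2.3.3]{Caz}
\begin{equation}\label{eq:free}
\|e^{it\pl_x^2}f\|_{L^4_t(\R;L^\infty_x)}\ls\|f\|_{L^2}.
\end{equation}

\subsection{Linear equations with rough potentials}
The nonlinear theorems will be deduced from estimates for
\begin{equation}\label{eq:linear}
i\pl_tu+\pl_x^2u=V(t,x)u
\end{equation}
with complex $V$. For $\ka\in\{0,1\}$, let $Y_\ka(I)$ and $Z_\ka(I)$ be the weighted $L^2$ spaces, on the Fourier side in $x$, with norms
\[
\|V\|_{Y_\ka(I)}^2=\int_I\int_\R\frac{|\wh V(t,k)|^2}{\ka+|k|}\,dk\,dt,\qquad
\|\vr\|_{Z_\ka(I)}^2=\int_I\int_\R(\ka+|k|)|\wh\vr(t,k)|^2\,dk\,dt.
\]
Thus $Y_0=L^2_t\dH^{-1/2}_x$ and $Z_0=L^2_t\dH^{1/2}_x$, while $Y_1\supset Y_0$ and $Z_1\subset Z_0$ are the inhomogeneous versions. These norms are invariant under complex conjugation. The spaces $Y_\ka$ and $Z_\ka$ are dual under the pairing
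\[
[V,\vr]_s^t:=\int_s^t\int_\R\wh V(\tau,k)\wh\vr(\tau,-k)\,dk\,d\tau.
\]

Let $\CL$ consist of those $V$ for which $\wh V$ is bounded, measurable, and compactly supported in $\R\times(\R\setminus\{0\})$. It is dense in $Y_\ka(I)$. Each $V\in\CL$ is a bounded function, so \eqref{eq:linear} has a classical, strongly continuous propagator $S_V(t,s)$ on $L^2(\R)$, and
\begin{equation}\label{eq:group}
S_V(t,t)=\Id,\qquad S_V(t,s)S_V(s,r)=S_V(t,r),\qquad S_V(t,s)^*=S_{\ov V}(s,t).
\end{equation}

In the next two theorems, $M\ge1$, $\ka\in\{0,1\}$, and $I$ is an interval, with $|I|\le M$ if $\ka=1$. The potentials $V,V'$ have norm at most $M$ in $Y_\ka(I)$, the constant $C_M\ge1$ depends only on $M$, and $\|\cdot\|_\CB$ is the operator norm on $L^2(\R)$.

\begin{theorem}[Construction of $S_V$]\label{th:SV}
The map $V\mapsto S_V$ extends uniquely from $\CL$ to $Y_\ka(I)$ in such a way that
\[
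\sup_{t,s\in I}\|S_V(t,s)-S_{V'}(t,s)\|_\CB\le C_M\|V-V'\|_{Y_\ka(I)}.
\]
The extended propagators are strongly continuous and satisfy \eqref{eq:group}.
\end{theorem}

\begin{theorem}[Estimates for $S_V$]\label{th:Stri}
Let $s\in I$, $f,g\in L^2(\R)$, $u=S_V(\cdot,s)f$, and $v=S_{V'}(\cdot,s)g$. Put $d=\|f-g\|_{L^2}+\|V-V'\|_{Y_\ka(I)}\|f\|_{L^2}$. Then
\begin{align}
\|u\|_{X(I)}&\le C_M\|f\|_{L^2},&
\|u\ov v\|_{Z_\ka(I)}&\le C_M\|f\|_{L^2}\|g\|_{L^2},\label{eq:bounds}\\
\|u-v\|_{X(I)}&\le C_Md,&
\||u|^2-|v|^2\|_{Z_\ka(I)}&\le C_Md\,(\|f\|_{L^2}+\|g\|_{L^2}).\label{eq:differences}
\end{align}
Moreover, for all $a,b\in I$,
\begin{equation}\label{eq:identity}
\ip{u(b)}{v(b)}-\ip{u(a)}{v(a)}=-i\,[V-\ov{V'},u\ov v]_a^b.
\end{equation}
\end{theorem}

For $\ka=0$, these are essentially the linear results of \cite{H}, where the Strichartz estimates are stated for small potentials. By uniqueness of the extension, $S_V(t,s)$ depends only on the restriction of $V$ to the times between $s$ and $t$, and not on the choice of $\ka$ or $I$. In particular, it is defined whenever $V$ belongs to $Y_1$ locally in time.

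\subsection{Notation}
Our conventions are $\wh f(k)=(2\pi)^{-1/2}\int e^{-ikx}f(x)\,dx$ and $\ip fg=\int f\ov g\,dx$. The pairing $[V,\vr]_s^t$ equals $\int_s^t\int V\vr\,dx\,d\tau$ if both factors lie in $L^2_{t,x}$, and also if $V\in\CL$ and $\vr\in L^\infty_tL^1_x$. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$, and integrals of operators are taken in the strong sense.

Set $S(t)=e^{it\pl_x^2}$ and $S[V](t)=S(-t)V(t)S(t)$. The letter $J$ always denotes a compact interval. For $V_1,\dots,V_n\in\CL$, let
\[
W_{V_1,\dots,V_n}(J)=(-i)^n\int_{J^n\cap\{t_1>\dots>t_n\}}S[V_1](t_1)\cdots S[V_n](t_n)\,dt_1\cdots dt_n.
\]
This is $\Id$ if $n=0$, and we abbreviate it to $W^{(n)}_V(J)$ if all $V_j$ equal $V$. Iterating Duhamel's formula gives the Dyson series
\begin{equation}\label{eq:Dyson}
S_V(b,a)=S(b)\sum_{n\ge0}W^{(n)}_V([a,b])S(-a),\qquad a\le b,\quad V\in\CL.
\end{equation}

A \emph{cut} of $J$ is a division into a left interval $J_-$ and a right interval $J_+$. A \emph{control} on a compact interval $I$ is a positive measure $\om$ with an integrable density. Cutting repeatedly into parts of equal $\om$-measure produces, in \emph{generation} $\ell$, a partition of $I$ into $2^\ell$ intervals of measure $2^{-\ell}\om(I)$.

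\section{Formulation of the problem and strategy}

\subsection{The nonlinear problem}
The product $(p(D)|u|^2)u$ has no evident meaning at this regularity. It is therefore built into the propagator.

\begin{definition}[Solutions, {\cite[Definition 2.1]{H}}]\label{def:solution}
A function $u\in C_t(I;L^2_x)\cap L^4_{t,\loc}(I;L^\infty_x)$ is a solution of \eqref{eq:NLS} on an interval $I\ni s$, with $u(s)=\phi$, if $\vr:=|u|^2$ lies in $L^2_{t,\loc}(I;\dH^{1/2}_x)$ and
\begin{equation}\label{eq:solution}
u(t)=S_{p(D)\vr}(t,s)\phi-iq\int_s^tS_{p(D)\vr}(t,\tau)\vr(\tau)u(\tau)\,d\tau,\qquad t\in I.
\end{equation}
\end{definition}

Our $S_V$ is the same as that of \cite{H}; see Remark \ref{rmk:same}. With $P:=p+q$, Lemma \ref{lem:reduction} will reduce \eqref{eq:solution} to the closed equation
\begin{equation}\label{eq:density}
\vr=|S_{P(D)\vr}(\cdot,s)\phi|^2.
\end{equation}
Such density equations are used in \cite{H0,H}, and earlier for the Hartree equation in \cite{LS}. We solve \eqref{eq:density} in $Z_1$ on bounded intervals, and in $Z_0(\R)$ if $q=0$. The reduction itself, conservation of mass, and scattering are three instances of \eqref{eq:identity}.

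\subsection{The linear problem}
Bisecting an ordered integral with $n$ factors in $L^2_t$ produces, in generation $\ell$, about $2^\ell$ terms of size $2^{-n\ell/2}$. The total is summable when $n\ge3$, and just fails to be so when $n=2$.

We gain the missing factor by duality. The operator $S(-t)e^{ikx}S(t)$ is a translation in phase space, labelled by the vector $(k,tk)$ of slope $t$. In the Hilbert--Schmidt pairing of $W_{V_1,V_2}$ with a third operator, only triples of vectors with sum zero contribute. In such a triangle, the side of greatest horizontal extent has its slope between those of the other two. Ordering two of the times thus orders all three, and we are in the summable case $n=3$.

\section{The multilinear estimate}

The aim of this section is the following bound.

\begin{theorem}[Key estimate]\label{th:key}
For each $M\ge1$ there is $A>0$ with the following property. Let $I$ be a compact interval with $\ka|I|\le M$, and let $\om$ be a control on $I$. If $V_1,\dots,V_n\in\CL$ satisfy $\|V_j\|_{Y_\ka(J)}^2\le\om(J)$ for all $j$ and all $J\subset I$, then
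\[
\|W_{V_1,\dots,V_n}(I)\|_\CB\le A^n\Big(\frac{\om(I)^n}{n!}\Big)^{1/2}.
\]
\end{theorem}

Our one tool is a standard form of the bisection argument that underlies the Christ--Kiselev lemma \cite{CK} and the sewing lemma (see \cite{FPM}).

\begin{lemma}[Bisection]\label{lem:bisection}
Let $\om$ be a control on $I$, and let $\theta\ge3/2$. Suppose that $\lambda(J)\ge0$ is defined for $J\subset I$ and that, for some constants $K,K'\ge0$ and every cut,
\[
\lambda(J)\le\lambda(J_-)+\lambda(J_+)+K\om(J)^\theta,\qquad\lambda(J)\le K'|J|^2.
\]
Then $\lambda(I)\le4K\om(I)^\theta$.
\end{lemma}

\begin{proof}
The hypotheses persist for $\om_\ep(J)=\om(J)+\ep|J|$, where $\ep>0$. The intervals of generation $\ell$ for $\om_\ep$ have length at most $2^{-\ell}\om_\ep(I)/\ep$. Hence
\[
\lambda(I)\le2^\ell K'\big(2^{-\ell}\om_\ep(I)/\ep\big)^2+K\om_\ep(I)^\theta\sum_{j=0}^{\ell-1}2^{j(1-\theta)}.
\]
The sum is less than $4$. Let $\ell\to\infty$ and then $\ep\to0$.
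\end{proof}

\subsection{First and second order terms}
We begin with some classical facts about Weyl operators and twisted convolution (see \cite[Chapter 1]{F}), which we verify in our normalization. For $z=(k,y)\in\R^2$, define the unitary operator
\[
E(z)f(x)=e^{ik(x+y)}f(x+2y).
\]
Direct computation gives
\begin{equation}\label{eq:Weyl}
S(-t)e^{ikx}S(t)=E(k,tk),\qquad E(z_1)E(z_2)=e^{i\sigma(z_1,z_2)}E(z_1+z_2),
\end{equation}
where $\sigma(z_1,z_2)=k_2y_1-k_1y_2$. In this subsection, all functions of $z$ are bounded, measurable, and compactly supported. The integral kernel of $E[F]:=\int F(z)E(z)\,dz$ at the point $(x,x+2y)$ is $\frac12\int F(k,y)e^{ik(x+y)}\,dk$. By Plancherel's theorem,
\begin{equation}\label{eq:HS}
\|E[F]\|_\HS=\sqrt\pi\,\|F\|_{L^2}.
\end{equation}

Consider the trilinear form
\begin{equation}\label{eq:Lambda}
\Lambda(F_1,F_2,F_3)=\iint e^{i\sigma(z_1,z_2)}F_1(z_1)F_2(z_2)F_3(z_3)\,dz_1\,dz_2,\qquad z_3:=-z_1-z_2.
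\end{equation}
It equals $\int G(z)F_3(-z)\,dz$, where
\begin{equation}\label{eq:G}
G(z)=\int e^{i\sigma(z_1,z_2)}F_1(z_1)F_2(z_2)\,dz_1,\qquad z_2:=z-z_1.
\end{equation}
By \eqref{eq:Weyl}, $E[G]=E[F_1]E[F_2]$. Since the Hilbert--Schmidt norm is submultiplicative, \eqref{eq:HS} yields
\begin{equation}\label{eq:unordered}
|\Lambda(F_1,F_2,F_3)|\le\sqrt\pi\,\|F_1\|_{L^2}\|F_2\|_{L^2}\|F_3\|_{L^2}.
\end{equation}

Write $t_j=y_j/k_j$ for the slope of $z_j=(k_j,y_j)$. Let $\Lambda^>$ and $G^>$ be the integrals \eqref{eq:Lambda} and \eqref{eq:G} restricted to the region $t_1>t_2$. The next lemma is the heart of the paper.

\begin{lemma}[Ordered trilinear form]\label{lem:ordered}
With an absolute implicit constant,
\[
|\Lambda^>(F_1,F_2,F_3)|\ls\|F_1\|_{L^2}\|F_2\|_{L^2}\|F_3\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $F^J$ denote the restriction of $F$ to the points with slope in $J$. By dominated convergence, we may assume that $F_j=F_j^I$ for some compact interval $I$. After splitting each function in two and normalizing, we may also assume that $k$ has a fixed sign on $\{F_j\ne0\}$ and that $\|F_j\|_{L^2}=1$.

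\smallskip
\noindent\textbf{Step 1: The three slopes are ordered.}
On the domain of integration,
\[
k_1+k_2+k_3=0,\qquad k_1t_1+k_2t_2+k_3t_3=0.
\]
If the three signs agree, the form vanishes. Otherwise, write $\{1,2,3\}=\{a,b,c\}$, where $k_a$ and $k_c$ have the same sign. Then
\[
t_b=\frac{k_at_a+k_ct_c}{k_a+k_c}
\]
is a convex combination with positive weights. Unless all three slopes coincide, we therefore have $t_a<t_b<t_c$ or $t_c<t_b<t_a$. Exactly one of these two orders has $t_1>t_2$. Exchanging the names $a$ and $c$ if necessary, we obtain
\begin{equation}\label{eq:between}
t_1>t_2\iff t_a<t_c\iff t_a<t_b<t_c
\end{equation}
wherever the integrand is nonzero. The indices $a,b,c$ depend only on the three fixed signs.

\smallskip
\noindent\textbf{Step 2: Bisection.}
Put
\[
\lambda(J)=|\Lambda^>(F_1^J,F_2^J,F_3^J)|,\qquad
\om(J)=\sum_{j=1}^3\|F_j^J\|_{L^2}^2=\sum_{j=1}^3\int_J\int_\R|F_j(k,tk)|^2|k|\,dk\,dt.
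\]
Given a cut of $J$, divide the integral according to the positions of $t_a<t_c$. If both lie in $J_-$, then so does $t_b$ by \eqref{eq:between}, and this part has modulus $\lambda(J_-)$. The same applies to $J_+$. In the remaining part, $t_a\in J_-$ and $t_c\in J_+$, so the constraint $t_1>t_2$ holds automatically. This part is the \emph{unrestricted} form $\Lambda$, evaluated with $F_a^{J_-}$, $F_b^J$, $F_c^{J_+}$ in the slots $a$, $b$, $c$. By \eqref{eq:unordered},
\[
\lambda(J)\le\lambda(J_-)+\lambda(J_+)+\sqrt\pi\,\om(J)^{3/2}.
\]
The sector $\{|k|\le N,\ y/k\in J\}$ has area $N^2|J|$. Consequently,
\[
\lambda(J)\le\|F_1^J\|_{L^1}\|F_2^J\|_{L^1}\|F_3\|_{L^\infty}\le K'|J|^2
\]
for some finite $K'$. Lemma \ref{lem:bisection} gives $\lambda(I)\le4\sqrt\pi\,3^{3/2}$.
\end{proof}

\begin{lemma}[First and second order terms]\label{lem:low}
If $\ka|J|\le M$ and $V_1,V_2\in\CL$, then
\[
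\|W_{V_1}(J)\|_\CB\ls_M\|V_1\|_{Y_\ka(J)},\qquad
\|W_{V_1,V_2}(J)\|_\CB\ls_M\|V_1\|_{Y_\ka(J)}\|V_2\|_{Y_\ka(J)}.
\]
For $\ka=0$, both bounds hold in the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
\textbf{Step 1: The case $\ka=0$.}
Define
\[
F_j(k,tk)=\frac{\mathbf 1_J(t)\wh{V_j}(t,k)}{\sqrt{2\pi}\,|k|},\qquad\text{so that}\qquad
\|F_j\|_{L^2}=\frac{\|V_j\|_{Y_0(J)}}{\sqrt{2\pi}}.
\]
Fourier inversion, \eqref{eq:Weyl}, and the substitution $y=tk$ give
\[
W_{V_1}(J)=-iE[F_1],\qquad W_{V_1,V_2}(J)=-E[G^>].
\]
Lemma \ref{lem:ordered} with $F_3(z)=\ov{G^>(-z)}$ shows that $\|G^>\|_{L^2}\ls\|F_1\|_{L^2}\|F_2\|_{L^2}$. Both bounds now follow from \eqref{eq:HS}.

\smallskip
\noindent\textbf{Step 2: The case $\ka=1$.}
Split each potential at $|k|=1$ as $V=V^{\rm lo}+V^{\rm hi}$. Then
\[
\|V^{\rm hi}\|_{Y_0(J)}\ls\|V\|_{Y_1(J)},\qquad
\|V^{\rm lo}\|_{L^1_t(J;L^\infty_x)}\ls|J|^{1/2}\|V\|_{Y_1(J)}.
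\]
Together with Step 1, this proves the first bound, and also the second when both entries have high frequency. If an entry has low frequency, write $J=[a,b]$ and apply the first bound inside the appropriate one of the formulas
\[
W_{V_1,V_2}(J)=-i\int_a^bS[V_1](t)W_{V_2}([a,t])\,dt=-i\int_a^bW_{V_1}([t,b])S[V_2](t)\,dt.\qedhere
\]
\end{proof}

\subsection{Higher order terms}
That the first two orders control all the others is the principle behind Lyons' extension theorem \cite{L} and behind \cite[Section 3.2]{H}. The factor $1/\sqrt{n!}$ is familiar from the multilinear estimates of Christ and Kiselev \cite{CK2}.

\begin{proof}[Proof of Theorem \ref{th:key}]
Given $c_1>0$, define $c_n=4\sum_{j=1}^{n-1}c_jc_{n-j}$ for $n\ge2$. Then $c_n/(4^{n-1}c_1^n)$ is the $(n-1)$st Catalan number, so $c_n\le(16c_1)^n$. It therefore suffices to show that
\begin{equation}\label{eq:induction}
\lambda(J):=\|W_{V_1,\dots,V_n}(J)\|_\CB\le c_n\Big(\frac{\om(J)^n}{n!}\Big)^{1/2},\qquad J\subset I.
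\end{equation}
Lemma \ref{lem:low} gives this for $n=1,2$ if $c_1=c_1(M)$ is large. Let $n\ge3$ and assume it for all smaller orders. Given a cut of $J$, sort the domain of integration by the number $j$ of times lying in $J_+$:
\[
W_{V_1,\dots,V_n}(J)=\sum_{j=0}^nW_{V_1,\dots,V_j}(J_+)W_{V_{j+1},\dots,V_n}(J_-).
\]
The binomial theorem gives
\[
\frac{\om(J_+)^j}{j!}\,\frac{\om(J_-)^{n-j}}{(n-j)!}\le\frac{\om(J)^n}{n!}.
\]
Applying the induction hypothesis to the terms with $0<j<n$, we find
\[
\lambda(J)\le\lambda(J_-)+\lambda(J_+)+\frac{c_n}{4\sqrt{n!}}\,\om(J)^{n/2}.
\]
Also $\lambda(J)\le|J|^2|I|^{n-2}\prod_j\|V_j\|_{L^\infty_{t,x}}$. Lemma \ref{lem:bisection} with $\theta=n/2$, applied on each $J\subset I$, proves \eqref{eq:induction}.
\end{proof}

\section{Perturbed propagators and Strichartz estimates}

We now prove Theorems \ref{th:SV} and \ref{th:Stri}, in the notation of their statements. Implicit constants depend only on $M$, and all potentials lie in $\CL$ until Section \ref{sec:rough}. For such potentials, \eqref{eq:identity} follows by differentiating $\ip{S(-t)u(t)}{S(-t)v(t)}$.

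\subsection{The bilinear estimate}\label{sec:bilinear}
For $s\le t$ in $I$, the series \eqref{eq:Dyson} and Theorem \ref{th:key} with $\om(J)=\|V\|_{Y_\ka(J)}^2$ give
\begin{equation}\label{eq:L2}
\|S_V(t,s)\|_\CB\le\sum_{n\ge0}\frac{(AM)^n}{\sqrt{n!}}\ls1.
\end{equation}
Taking adjoints extends this to $s>t$.

Let $[a,b]\subset I$, and let $U\in\CL$ satisfy $\|U\|_{Y_\ka(I)}\le1$. We propagate $u$ forward from $a$ and $v$ backward from $b$. By \eqref{eq:group},
\[
[U,u\ov v]_a^b=\ip{Qu(a)}{v(b)},\qquad Q:=\int_a^bS_{\ov{V'}}(b,t)U(t)S_V(t,a)\,dt.
\]
When \eqref{eq:Dyson} is inserted for both propagators, the times are already in decreasing order:
\[
Q=iS(b)\sum_{m,n\ge0}W_{\ov{V'},\dots,\ov{V'},U,V,\dots,V}([a,b])\,S(-a),
\]
with $m$ copies of $\ov{V'}$ and $n$ copies of $V$. Apply Theorem \ref{th:key} with
\[
\om(J)=\|V\|_{Y_\ka(J)}^2+\|V'\|_{Y_\ka(J)}^2+\|U\|_{Y_\ka(J)}^2\le(2M)^2.
\]
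There are $N$ terms of order $N$, so $\|Q\|_\CB\le\sum_{N\ge1}N(2AM)^N/\sqrt{N!}\ls1$. By \eqref{eq:L2} and duality,
\begin{equation}\label{eq:bilinear}
\|u\ov v\|_{Z_\ka(I)}\ls\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}

\subsection{The standard Strichartz estimate}\label{sec:standard}
Put $\psi(t)=S(-t)u(t)$. Take $V'=0$ in \eqref{eq:identity} and \eqref{eq:bilinear}, and let $g$ range over the unit ball. This gives
\begin{equation}\label{eq:increment}
\|\psi(b)-\psi(a)\|_{L^2}\ls\|V\|_{Y_\ka([a,b])}\|f\|_{L^2},\qquad[a,b]\subset I.
\end{equation}
We conclude by the usual approximation with step functions (compare \cite{CK,KT}). Fix $J\subset I$ and bisect it with respect to the control $\|V\|_{Y_\ka(\cdot)}^2$. On each interval of generation $\ell$, let $\psi_\ell$ equal the value of $\psi$ at the left endpoint. By \eqref{eq:increment},
\[
\sup_{t\in J}\|\psi(t)-\psi_\ell(t)\|_{L^2}\ls2^{-\ell/2}\|f\|_{L^2}.
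\]
The function $\psi_\ell-\psi_{\ell-1}$ is constant on each of $2^\ell$ intervals. Applying \eqref{eq:free} on each one, we get
\[
\|S(t)(\psi_\ell-\psi_{\ell-1})\|_{L^4_t(J;L^\infty_x)}\ls2^{\ell/4}2^{-\ell/2}\|f\|_{L^2}.
\]
Now sum the series $u=S(t)\psi_0+\sum_{\ell\ge1}S(t)(\psi_\ell-\psi_{\ell-1})$ and let $J$ exhaust $I$. Together with \eqref{eq:L2}, this gives $\|u\|_{X(I)}\ls\|f\|_{L^2}$, and \eqref{eq:bounds} is proved.

\subsection{Difference estimates}
Let $w$ solve \eqref{eq:linear} with a third potential in $\CL$ of norm at most $M$. We claim that
\begin{equation}\label{eq:three}
\|u-v\|_{X(I)}\ls d,\qquad\|(u-v)\ov w\|_{Z_\ka(I)}\ls d\,\|w(s)\|_{L^2}.
\end{equation}
This implies \eqref{eq:differences}, because $|u|^2-|v|^2=(u-v)\ov u+\ov{(u-v)\ov v}$.

By linearity and \eqref{eq:bounds}, we may assume that $g=f$, $\|w(s)\|_{L^2}=1$, and $\delta:=\|V-V'\|_{Y_\ka(I)}>0$. For $\zeta\in\C$, set $u_\zeta=S_{V+\zeta(V'-V)}(\cdot,s)f$. Let $\Phi(\zeta)$ be any one of
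\[
\ip{u_\zeta(t)}{\varphi},\qquad\int_I\int_\R Hu_\zeta\,dx\,dt,\qquad\int_I\int_\R Uu_\zeta\ov w\,dx\,dt.
\]
Here $t\in I$, and the test functions $\varphi\in L^2$, $H\in C_c^\infty$, and $U\in\CL$ have norm at most one in $L^2$, $L^{4/3}_tL^1_x$, and $Y_\ka(I)$, respectively. The function $\Phi$ is entire, since the Dyson series of a bounded potential converges locally uniformly in $\zeta$.

The disc $|\zeta|\le3M/\delta$ contains $1$ in its interior, and on this disc the potential has norm at most $4M$. Thus $|\Phi|\ls\|f\|_{L^2}$ there, by \eqref{eq:bounds} with $4M$ in place of $M$. The Schwarz lemma gives
\[
|\Phi(1)-\Phi(0)|\ls\delta\|f\|_{L^2}.
\]
Taking the supremum over $t$ and the test functions proves \eqref{eq:three}.

\subsection{Passage to rough potentials}\label{sec:rough}
The first bound in \eqref{eq:three} contains the Lipschitz estimate of Theorem \ref{th:SV} on $\CL$. Hence $V\mapsto S_V$ extends uniquely to $Y_\ka(I)$. Strong continuity and \eqref{eq:group} survive uniform limits in operator norm. This proves Theorem \ref{th:SV}.

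Given $V,V'\in Y_\ka(I)$, truncate their Fourier transforms to obtain approximations $V_j,V_j'\in\CL$ of no larger norm. Let $u_j,v_j$ be the corresponding solutions with data $f,g$. By \eqref{eq:three}, $u_j\to u$ and $v_j\to v$ in $X(I)$, and $u_j\ov{v_j}$, $|u_j|^2$, $|v_j|^2$ are Cauchy in $Z_\ka(I)$. Their limits are $u\ov v$, $|u|^2$, $|v|^2$, since they also converge in $L^\infty_tL^1_x$. Thus \eqref{eq:bounds}--\eqref{eq:identity} pass to the limit, and so does \eqref{eq:increment}. This proves Theorem \ref{th:Stri}. \qed

\begin{remark}[Agreement of the two constructions]\label{rmk:same}
In \cite[Section 4.1]{H}, $S_V$ is defined for small $V\in Y_0$ by extending each term of \eqref{eq:Dyson} by continuity. General $V$ are then handled by composition and adjoints. By Theorem \ref{th:key}, each term is a bounded multilinear map on $Y_0$, and the series converges uniformly on bounded sets. Its sum is therefore the continuous extension in Theorem \ref{th:SV}. In view of \eqref{eq:group}, the two constructions agree for every $V\in Y_0$.
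\end{remark}

\section{Well-posedness and scattering}

Recall that $P=p+q$, and put $L=1+\|p\|_{L^\infty_{-1}}+|q|$. Then
\begin{equation}\label{eq:P}
\|P(D)\vr\|_{Y_\ka(I)}\le L\|\vr\|_{Z_\ka(I)}\qquad\text{if }\ka=1,\text{ or if }\ka=q=0.
\end{equation}

\begin{lemma}[Absorbing the cubic term]\label{lem:reduction}
Let $u\in C_t(I;L^2_x)$, $\vr=|u|^2$, and $s\in I$. Then $u$ is a solution with $u(s)=\phi$ if and only if $\vr\in Z_1(J)$ for every $J\subset I$ and $u=S_{P(D)\vr}(\cdot,s)\phi$.
\end{lemma}

\begin{proof}
We may take $I$ compact. Since $\wh\vr$ is bounded, $\vr\in Z_0(I)$ is equivalent to $\vr\in Z_1(I)$. Under either of the two conditions we have $u\in X(I)$, by definition or by \eqref{eq:bounds}. In particular, $\vr\in L^1_t(I;L^\infty_x)$.

Put $V=p(D)\vr$ and $w=S_{V+q\vr}(\cdot,s)\phi$. For $t\in I$ and $g\in L^2$, apply \eqref{eq:identity} with $\ka=1$ to $w$ and $v=S_{\ov V}(\cdot,t)g$. Both $\vr$ and $w\ov v$ lie in $Z_1(I)\subset L^2_{t,x}$, so
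\[
\ip{w(t)}{g}-\ip{\phi}{v(s)}=-iq\int_s^t\ip{\vr(\tau)w(\tau)}{v(\tau)}\,d\tau.
\]
By the adjoint identity in \eqref{eq:group}, this says that
\[
w(t)=S_V(t,s)\phi-iq\int_s^tS_V(t,\tau)\vr(\tau)w(\tau)\,d\tau.
\]
As $S_V$ is uniformly bounded and $\vr\in L^1_tL^\infty_x$, Gronwall's inequality shows that this linear equation has only one solution in $C_t(I;L^2_x)$. Hence \eqref{eq:solution} holds exactly when $u=w$.
\end{proof}

By this lemma and the group law, a solution satisfies $u(t)=S_{P(D)|u|^2}(t,t_0)u(t_0)$ for all $t,t_0\in I$. For the same reason, two solutions on adjacent intervals that agree at the common endpoint join to form a solution.

\subsection{Local well-posedness}
Let $C$ be the constant of Theorem \ref{th:Stri} for $M=2$, and fix
\[
R=\frac1{4CL},\qquad\ep_0=\frac RC.
\]

\begin{lemma}[The contraction]\label{lem:contraction}
Suppose that $\ka=1$ and $|I|\le2$, or that $\ka=q=0$ and $I=\R$. Let $s\in I$ and $\|\phi\|_{L^2}\le R$. Then \eqref{eq:density} has exactly one solution with $\|\vr\|_{Z_\ka(I)}\le R$. The function $u=S_{P(D)\vr}(\cdot,s)\phi$ solves \eqref{eq:NLS}, and $\|u\|_{X(I)}\le C\|\phi\|_{L^2}$. For two such data,
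\[
\|\vr-\vr'\|_{Z_\ka(I)}\le\|\phi-\phi'\|_{L^2},\qquad\|u-u'\|_{X(I)}\le2C\|\phi-\phi'\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Denote the right side of \eqref{eq:density} by $\Gamma_\phi[\vr]$. If $\vr,\vr'$ lie in the closed $R$-ball of $Z_\ka(I)$, their potentials have norm at most $LR\le1$ by \eqref{eq:P}. Theorem \ref{th:Stri} gives $\|\Gamma_\phi[\vr]\|_{Z_\ka}\le CR^2\le R$ and
\begin{align*}
\|\Gamma_\phi[\vr]-\Gamma_{\phi'}[\vr']\|_{Z_\ka}
&\le2CR\big(\|\phi-\phi'\|_{L^2}+LR\|\vr-\vr'\|_{Z_\ka}\big)\\
&\le\tfrac12\|\phi-\phi'\|_{L^2}+\tfrac12\|\vr-\vr'\|_{Z_\ka}.
\end{align*}
So $\Gamma_\phi$ is a contraction of the ball, and its fixed point is $1$-Lipschitz in $\phi$. The bounds on $u$ and $u-u'$ follow from \eqref{eq:bounds} and \eqref{eq:differences}. Finally, $|u|^2=\vr$, so $u$ is a solution, by Lemma \ref{lem:reduction} if $\ka=1$ and by definition if $\ka=q=0$.
\end{proof}

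Take $\ka=1$, $I=[-T,T]$, $s=0$, and $\|\phi\|_{L^2}\le\ep_0$. Since $C\ep_0=R$ and $\|\cdot\|_{Z_0}\le\|\cdot\|_{Z_1}$, the lemma gives the existence and the bounds in Theorem \ref{th:WP} $(i)$, as well as $(ii)$. Uniqueness is proved in Section \ref{sec:uniqueness}.

\subsection{Global well-posedness}
Let $p$ and $q$ be real. Since $\vr=|u|^2$ is real, $\wh\vr(\tau,-k)=\ov{\wh\vr(\tau,k)}$. The identity \eqref{eq:identity} with $v=u$ becomes
\[
\|u(t)\|_{L^2}^2-\|u(s)\|_{L^2}^2=2\Im\,[P(D)\vr,\vr]_s^t
=2\Im\int_s^t\int_\R P(k)|\wh\vr(\tau,k)|^2\,dk\,d\tau=0.
\]
We can therefore apply Lemma \ref{lem:contraction} on $[-1,1]$ and then on successive unit intervals in both directions. Joining the resulting solutions proves Theorem \ref{th:WP} $(iii)$.

\subsection{Improved uniqueness}\label{sec:uniqueness}
Here $p$ and $q$ may be complex.

\begin{lemma}[Uniqueness]\label{lem:uniqueness}
Let $u,u'$ be solutions on an interval $I$ that agree at some time. If $\|u(t)\|_{L^2}\le R$ for all $t\in I$, then $u=u'$.
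\end{lemma}

\begin{proof}
The set of times at which they agree is nonempty and closed in $I$. Let $s$ belong to it. On a sufficiently short neighborhood $J$ of $s$ in $I$, both $|u|^2$ and $|u'|^2$ have $Z_1(J)$ norm at most $R$. By Lemma \ref{lem:reduction}, both solve \eqref{eq:density} with $\phi=u(s)$. They coincide on $J$ by Lemma \ref{lem:contraction}, and hence so do $u$ and $u'$. The set is thus also open, and equals $I$.
\end{proof}

The local and global solutions constructed above satisfy $\|u(t)\|_{L^2}\le R$. The lemma therefore gives the uniqueness in $(i)$ and $(iv)$, and completes the proof of Theorem \ref{th:WP}. \qed

\subsection{Scattering}
Let $q=0$ and $\|\phi\|_{L^2}\le\ep_0$. Lemma \ref{lem:contraction} with $\ka=0$ and $I=\R$ gives a global solution with $\|u\|_{X(\R)}\le R$ and $\||u|^2\|_{Z_0(\R)}\le R$. It is unique by Lemma \ref{lem:uniqueness}. Its potential $V=p(D)|u|^2$ lies in $Y_0(\R)$, so \eqref{eq:increment} gives
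\[
\|S(-b)u(b)-S(-a)u(a)\|_{L^2}\ls\|V\|_{Y_0([a,b])}\|\phi\|_{L^2}\longrightarrow0
\]
as $a,b\to+\infty$ or $a,b\to-\infty$. Hence the limits $\phi_\pm$ exist, and Theorem \ref{th:scattering} is proved. \qed

\end{document}
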